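\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amssymb,amsmath,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cla}[te]{Claim}
\newtheorem{ex}[te]{Example}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}
\def\o{\omega}\def\k{\kappa}\def\l{\lambda}\def\t{\tau}
\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}
\def\CC{{\mathcal C}}\def\CD{{\mathcal D}}\def\CE{{\mathcal E}}\def\CR{{\mathcal R}}
\def\la{\langle}\def\ra{\rangle}
\def\pc{\preccurlyeq}
\def\sib{\mathop{\rm sib}\nolimits}
\def\dom{\mathop{\rm dom}\nolimits}
\def\ran{\mathop{\rm ran}\nolimits}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large\bf THE ALTERNATIVE FOR BIJECTIVELY RELATED TREES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
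\end{center}

\begin{abstract}
\noindent
Two structures are {\it bijectively related} iff there are bijective homomorphisms (condensations) between them in both directions. A reversible structure is bijectively related only to its own copies. We prove that, for every tree of any cardinality and height, the number of isomorphism types of trees bijectively related to it is either one or infinite. Every infinite cardinal occurs, and for a countable tree the possible values are exactly $1$, $\aleph_0$ and $2^{\aleph_0}$. The alternative also holds for monomorphisms, for embeddings and for embeddings onto initial parts. In particular, the alternate Thomass\'e conjecture is true for all well-founded trees.

The alternative persists if we count all posets, or all binary structures, bijectively related to a tree. A tree without leaves is either reversible or bijectively related to at least continuum many non-isomorphic structures. On the other hand, for each $n\in\N$ there is a countable poset of height two which is bijectively related to exactly $n$ structures, up to isomorphism.
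\end{abstract}

\section{Introduction}\label{S1}
A bijective homomorphism between relational structures is called a {\it condensation}, and a structure is {\it reversible} iff all its self-condensations are automorphisms. Two structures are {\it bijectively related}, or condensationally equivalent, iff each condenses onto the other. This relation was studied for spaces by Doyle and Hocking \cite{DH}, for posets by Kukie\l a \cite{Kuk}, and for arbitrary structures by Kurili\'c and Mora\v ca \cite{KuMo,KuBfs}. A reversible structure is bijectively related only to its copies, and the structures with this Cantor--Schr\"oder--Bernstein property are called {\it weakly reversible}. So the number of isomorphism types bijectively related to a structure measures the failure of its reversibility.

Our starting point is Kurili\'c's study \cite{KuTr} of the reversibility of trees, that is, of posets in which the predecessors of each element are well ordered. It shows that both reversible and non-reversible trees are abundant.
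\begin{fac}[\cite{KuTr}]
(a) A countable tree of height $\o$ without leaves is reversible iff all its nodes are finite.

(b) The tree ${}^{<\a}\l$ is reversible iff $\a$ or $\l$ is finite.
\end{fac}
Here we determine how many trees can be bijectively related to a given one.

The corresponding question for embeddings is well known; the parallel is noted in \cite{Kuk2}. Thomass\'e conjectured that a countable relational structure is mutually embeddable with exactly $1$, $\aleph_0$ or $2^{\aleph_0}$ structures, up to isomorphism. The {\it alternate Thomass\'e conjecture} says that in every cardinality this number is one or infinite (see \cite{Abd2}). For graph-theoretic trees, Bonato and Tardif \cite{BT} made the analogous {\it tree alternative conjecture}. The closest positive results are the following.
\begin{fac}\label{F12}
The number of isomorphism types mutually embeddable with a structure is one or infinite for

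(a) rooted graph-theoretic trees and root-preserving embeddings (Tyomkyn \cite{Ty});

(b) chains (Laflamme, Pouzet and Woodrow \cite{LPW}) and disjoint unions of chains (Abdi \cite{Abd1});

(c) countable $N$-free posets and, hence, countable trees (Abdi \cite{Abd2}).
\end{fac}
In general the conjectures are false, by an example due to Tateno.
\begin{fac}[\cite{ALTW}]\label{F13}
For each $n\in\N$ there are a locally finite graph-theoretic tree and a poset having exactly $n$ mutually embeddable isomorphism types.
\end{fac}
The proof of Fact \ref{F12}(c) rests on a well-quasi-ordering theorem for countable posets, so it does not reach uncountable trees. Condensations bring a further difficulty: a part of the source cannot be discarded, and several components may be merged into one. We know of no earlier alternative theorem for condensations. None of the facts above is used in our proofs.

In Sections \ref{S3} and \ref{S4} we prove the main result (Theorem \ref{T41}):
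\begin{quote}
{\it For every tree $T$, the number of isomorphism types of trees bijectively related to $T$ is one or infinite. The same is true if condensations are replaced by monomorphisms, by embeddings, or by embeddings onto initial parts.}
\end{quote}
There is no restriction on the cardinality or on the height. For embeddings this is the alternate Thomass\'e conjecture for trees. For embeddings onto initial parts it extends Tyomkyn's theorem from height $\o$ to all heights. Section \ref{S3} shows that in a class with finitely many isomorphism types the multiplicities of components cannot change, even if an external supply of components is allowed. In Section \ref{S4} we follow the part of a hypothetical counterexample which carries its non-isomorphic companions. This idea comes from \cite{BT,Ty}. Here that part is a transfinite path, and the external supply is what allows us to pass its limit.

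In Section \ref{S5} we show that a countable tree is bijectively related to exactly $1$, $\aleph_0$ or $2^{\aleph_0}$ trees, up to isomorphism. In Section \ref{S6} we count posets and arbitrary binary structures as well. It turns out that a tree is either weakly reversible or bijectively related to infinitely many non-isomorphic structures, and that for trees without leaves weak reversibility coincides with reversibility. In Section \ref{S7} we show that the alternative fails already for countable posets of height two.

\section{Preliminaries}\label{S2}
\paragraph{Basic definitions and notation}
We work in ZFC, orders are strict and $\N=\{1,2,\dots\}$. A {\it tree} is a poset $T$ such that the set $(\cdot,t)=\{s:s<t\}$ is well ordered for each $t\in T$. Its order type is the {\it height} of $t$. Trees may be disconnected or empty. The set $[t,\cdot)=\{s:s\geq t\}$ is the {\it cone} of $t$, and the {\it node} of $t$ is the set of elements having the same predecessors as $t$. The {\it components} of a tree are the cones of its minimal elements, and a tree with exactly one component is {\it rooted}. We write $X+Y$, $\sum_jX_j$ and $\k X$ for disjoint unions. The tree $X^+$ is obtained by adding a root below $X$.

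A {\it path} in $T$ is a downwards closed chain $P$, possibly empty, and its {\it length} is its order type. The {\it top} above $P$ is the tree $T_P=\{t\in T: P<t\}$. So $T_\emptyset=T$ and $T_{(\cdot,t]}=(t,\cdot)$. Tops above different paths of the same length are disjoint. By $T[P/X]$ we denote the tree obtained from $T$ by putting $X$ in the place of $T_P$.

We consider four {\it kinds} of injective maps $f:X\to Y$ satisfying $u<v\Rightarrow f(u)<f(v)$:
\begin{itemize}\setlength{\itemsep}{0pt}
\item {\it condensations}, which are the surjective ones;
\item {\it monomorphisms}, which are all such maps;
\item {\it embeddings}, which also satisfy $f(u)<f(v)\Rightarrow u<v$;
\item {\it initial embeddings}, which are embeddings with a downwards closed range.
\end{itemize}
None of these maps decreases heights. Until the end of Section \ref{S4} one kind is fixed, and its maps are called {\it morphisms}. We write $X\pc Y$ iff there is a morphism $X\to Y$, and $X\sim Y$ iff $X\pc Y\pc X$. The number of isomorphism types of trees $Y\sim X$ is denoted by $\sib(X)$. We write $X\sqsubseteq Y$ iff $X\subset Y$ and the inclusion is a morphism. Thus $X\pc Y$ iff $X$ has a copy $X'\sqsubseteq Y$.

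A {\it type} is a class of mutually $\sim$-equivalent rooted trees, maximal with this property. The {\it multiplicity} $m_X(\t)$ of a type $\t$ is the number of components of $X$ belonging to $\t$. By $\k\t$ we denote any disjoint union of $\k$ trees of type $\t$.

\paragraph{Elementary facts}
\begin{fac}\label{F21}
(a) If $X_j\pc Y_j$ for all $j$, then $\sum_jX_j\pc\sum_jY_j$. In particular, $m_X=m_Y$ implies $X\sim Y$. If $X\pc Y$, then $T[P/X]\pc T[P/Y]$, and similarly for simultaneous replacements above paths of the same length.

(b) If $X\pc\sum_jY_j$, then $X=\sum_jX_j$, where each $X_j$ is a (possibly empty) union of components of $X$ and $X_j\pc Y_j$.

(c) $X\pc Y$ iff $X^+\pc Y^+$. So the type of $X^+$ contains exactly $\sib(X)$ trees, up to isomorphism.

(d) For condensations we have $X^++Y\pc(X+Y)^+$. For the other three kinds we have $X\pc X+Y$.
\end{fac}
\dok
For (a), take the union of the morphisms, together with the identity on the unchanged part. For (b), let $X_j$ be the preimage of $Y_j$; a morphism maps each component into a single component. In (c), a morphism $X^+\to Y^+$ maps $X$ into $Y$ and, if it is onto or initial, it maps the root to the root. In (d), take the identity map.
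\kdok

The next construction undoes a morphism on an upwards closed set.
\begin{fac}\label{F22}
Let $X\sqsubseteq Y$ and let $U\subset Y$ be upwards closed. On $W=(Y\setminus U)\cup(U\cap X)$ put $u<_Wv$ iff $u<_Yv$ and, in case $u\in U$, also $u<_Xv$. Then $W$ is a tree and $X\sqsubseteq W\sqsubseteq Y$. The cone in $W$ of an element of $U\cap X$ is its cone in $X$, and the cones of $Y$ disjoint from $U$ are cones of $W$.
\end{fac}
\dok
Since $U$ is upwards closed, $<_W$ is transitive. The predecessors of $v\in W$ are the elements of $(\cdot,v)_Y\setminus U$ followed, if $v\in U$, by those of $(\cdot,v)_X\cap U$. So they are well ordered. Clearly ${<_X}\subset{<_W}\subset{<_Y}$. For condensations the three domains coincide. For embeddings $W$ is an induced suborder of $Y$, and for initial embeddings $W=(Y\setminus U)\cup X$ is downwards closed in $Y$. The statements about cones follow from the definition.
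\kdok

\begin{fac}\label{F23}
$\sib(T_P)\leq\sib(T)$, for each path $P$ in a tree $T$.
\end{fac}
\dok
Let $\a$ be the length of $P$. For $Y\sim T_P$, let $T^Y$ be obtained by replacing with a copy of $Y$ every top $T_Q\sim T_P$, where $Q$ is a path of length $\a$. Then $T^Y\sim T$. Up to isomorphism, $Y$ is the only top of $T^Y$ above a path of length $\a$ which is equivalent to $T_P$. So $T^Y\cong T^{Y'}$ implies $Y\cong Y'$.
\kdok

\section{Multiplicities of components}\label{S3}
In this section we show that if $\sib(F)$ is finite, then all trees equivalent to $F$ have the same multiplicities. We need a more general preorder.

A {\it supply} is a class $\CE$ of trees which contains the empty tree and is closed under isomorphism and under $+$. We put
$$X\leq_\CE Y\quad\mbox{iff}\quad X+K\pc Y,\mbox{ for some }K\in\CE.$$
This is a preorder containing $\pc$, and $X\leq_\CE Y$ implies $X+W\leq_\CE Y+W$. Its equivalence classes are called {\it $\CE$-classes}. A class of trees is called {\it finite} iff it has finitely many isomorphism types. For $\CE=\{\emptyset\}$ the $\CE$-classes are the $\sim$-classes.

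\begin{lem}\label{L31}
If $\CC$ is a finite $\CE$-class and $\t$ is a type, then the multiplicity of $\t$ is either constant on $\CC$ or finite in all members of $\CC$.
\end{lem}
\dok
Otherwise there are $X,Y\in\CC$ such that $\mu:=m_X(\t)<\nu:=m_Y(\t)$ and $\nu$ is infinite. For some $K'\in\CE$ we have $Y+K'\pc X$, and then $Y+K'\in\CC$. Replacing $Y$ by this tree, which can only increase $\nu$, we assume that $Y\pc X$. Write $X=\mu\t+X_1$, where $X_1$ has no component of type $\t$.

First we find $Y'\in\CC$ such that
\begin{equation}\label{E1}
X_1\leq_\CE Y'\quad\mbox{and}\quad m_{Y'}(\t)\geq\nu.
\end{equation}
Take $K\in\CE$ and a morphism $X+K\to Y$. At most $\mu$ components of $Y$ receive a component of $\mu\t$, so there are $\nu$ components of type $\t$ which receive none. By Fact \ref{F21}(b) we can write $Y=\nu\t+Y_2$ and $X_1+K=C+X_2$, where $C\pc\nu\t$ and $\mu\t+X_2\pc Y_2$. Let $Y'=\nu\t+X_2$. Then $X_1+K\pc Y'$ and $X+K\pc\mu\t+Y'\pc Y$. Since $\mu\t+Y'\sim Y'$, we have $Y'\in\CC$, and (\ref{E1}) holds.

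Now, since $Y\pc\mu\t+X_1$, we have $Y=\sum_{i<\mu}A_i+B$, where $B\pc X_1$ and $A_i$ is mapped to the $i$-th component of $\mu\t$.

{\it Case 1}: $B$ or some $A_i$ has $\nu$ components of type $\t$. Adjoining that $A_i$ to $B$ if necessary, we obtain $Y=A+B'$, where $m_{B'}(\t)=\nu$, $B'\pc\varepsilon\t+X_1$ for some $\varepsilon\in\{0,1\}$, and $A\pc\mu'\t$ for some $\mu'\leq\mu$. Let $A_0$ be $A$ without its components of type $\t$; at most $\nu$ components are removed. For $k\in\o$ put $W_k=A_0+(k+\varepsilon)\t+X_1$. By (\ref{E1}),
\begin{eqnarray*}
Y&\sim& A_0+k\t+B'\;\pc\; W_k\;\leq_\CE\; A_0+(k+\varepsilon)\t+Y'\\
 &\sim& A+Y'\;\pc\;\mu'\t+Y'\;\sim\; Y'.
\end{eqnarray*}
So $W_k\in\CC$ and $m_{W_k}(\t)=k+\varepsilon$ for all $k$, which is impossible as $\CC$ is finite.

{\it Case 2}: $m_B(\t)<\nu$ and $\nu_i:=m_{A_i}(\t)<\nu$, for all $i<\mu$. Since $\mu<\nu$, we have $\sup_{i<\mu}\nu_i=\nu$, and the supremum is not attained. So $\mu$ is infinite and the $\nu_i$ take infinitely many values greater than $\mu$. Replace the $i$-th component of $\mu\t$ in $X$ by $A_i$. The resulting tree lies between $Y$ and $X$, so it is in $\CC$, and it has $\nu_i+\mu$ components of type $\t$. Again $\CC$ is not finite.
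\kdok

\begin{lem}\label{L32}
A finite $\CE$-class is a single $\sim$-class.
\end{lem}
\dok
Let $X,Y$ belong to a finite $\CE$-class $\CC$ and let $X+K\pc Y$, where $K\in\CE$. Then $X+K\leq_\CE X$ and, by induction, $X+nK\in\CC$ for all $n\in\N$. Let $m_K(\t)>0$. The cardinals $m_X(\t)+n\,m_K(\t)$ take only finitely many values, so $m_{X+K}(\t)$ is infinite. By Lemma \ref{L31} it equals $m_X(\t)$. Thus $m_X=m_{X+K}$ and $X\sim X+K\pc Y$. By symmetry, $Y\pc X$.
\kdok

\begin{prop}\label{P33}
If $\sib(F)$ is finite and $F'\sim F$, then $m_{F'}=m_F$.
\end{prop}
\dok
Let $\CC$ be the $\sim$-class of $F$. Call a type {\it variable} iff its multiplicity is not constant on $\CC$. By Lemma \ref{L31}, variable types have finite multiplicities in all members of $\CC$. Let $b(\t)$ be the constant multiplicity of $\t$ if $\t$ is not variable, and $b(\t)=0$ if it is. We note that
\begin{equation}\label{E2}
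\mbox{if $D\in\CC$ and $A$ is a rooted tree of variable type, then $D+A\not\in\CC$.}
\end{equation}
Otherwise all the trees $D+nA$ would be in $\CC$, and they are pairwise non-isomorphic.

Suppose that $F_1,F_2\in\CC$ have different multiplicities.

{\it Step 1: moves.} Let $Y_j$, $j\in J$, be the components of $F_2$ and write $F_1=\sum_jX_j$, where $X_j\pc Y_j$. We call the pairs $\la X_j,Y_j\ra$ {\it moves}. For $I\subset J$ the tree
$$\textstyle F_1(I)=\sum_{j\in I}Y_j+\sum_{j\not\in I}X_j$$
lies between $F_1$ and $F_2$, so it is in $\CC$. Let $d_j$ be the integer-valued function $m_{Y_j}-m_{X_j}$ on the variable types, and call the move {\it proper} iff $d_j\neq0$. For finite $I$, passing from $F_1$ to $F_1(I)$ changes the variable multiplicities by $\sum_{j\in I}d_j$. So these sums take finitely many values. Hence the $d_j$ take finitely many values and no non-zero value is taken infinitely often. Thus there are only finitely many proper moves.

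In a proper move, $X_j$ has a component of variable type. Otherwise $Y_j$ would be of variable type and $F_1(\{j\})$ would have the same multiplicities as $F_1+Y_j$, contrary to (\ref{E2}).

The same applies to the moves of a morphism $F_2\to F_1$. Let $M$ index the proper moves in both directions. This is a non-empty finite set and $\sum_{j\in M}d_j=0$. So, in total, the trees $X_j$, $j\in M$, have as many components of variable type as the trees $Y_j$, $j\in M$. Each $X_j$ has at least one and each $Y_j$ has at most one. Therefore, for $j\in M$, the tree $Y_j$ is of variable type and $X_j=A_j+K_j$, where $A_j$ is the only component of variable type. The types of $A_j$ and $Y_j$ differ, because the move is proper. Draw an arc from the type of $A_j$ to the type of $Y_j$, for each $j\in M$. In this finite digraph all in-degrees equal the corresponding out-degrees, so every arc lies on a directed cycle.

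{\it Step 2: a supply.} Let $\CE$ be the class of trees $K$ such that $b+m_K=b$. It is a supply, it is closed under taking unions of components, and its members have no components of variable type.

For $j\in M$ let $D_j$ be the source of the $j$-th move ($F_1$ or $F_2$) with $X_j$ removed. Both $D_j+Y_j$ and $D_j+A_j+K_j$ are in $\CC$. The first fact shows that $m_{D_j}$ agrees with $b$ on the non-variable types, and then the second shows that $K_j\in\CE$. So $A_j\leq_\CE Y_j$ and, going around a cycle, $Y_j\leq_\CE A_j$.

Fix $j\in M$, let $D=D_j$, let $\CD$ be the $\CE$-class of $Y_j$, and let $\CR$ be the class of rooted members of $\CD$. We have shown that
\begin{equation}\label{E3}
\CR\mbox{ contains two trees of different types.}
\end{equation}
Since $D+K\sim D$ for all $K\in\CE$, we have $D+Y\in\CC$ for all $Y\in\CD$.

If the morphisms are not the condensations, then $\leq_\CE$ coincides with $\pc$ by Fact \ref{F21}(d), which contradicts (\ref{E3}). So we are left with condensations.

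{\it Step 3: $\CR$ is finite and its members are of variable type.} If $Y\in\CR$ were not of variable type, then $D+Y\in\CC$ would have the same multiplicities as $D$. So both $D$ and $D+Y_j$ would be in $\CC$, contrary to (\ref{E2}). Hence the type of $Y\in\CR$ is determined by the multiplicities of $D+Y$, and only finitely many types occur in $\CR$. Each of them is a finite class, by Facts \ref{F21}(c) and \ref{F23} applied to $D+Y$.

{\it Step 4: if $G^+,G_1^+\in\CR$, then $G\leq_\CE G_1$.} By Fact \ref{F21}(c),(d),
\begin{equation}\label{E4}
Y\leq_\CE Y'\quad\mbox{implies}\quad Y^+\leq_\CE(Y')^+.
\end{equation}
Take a condensation $G^++K\to G_1^+$, where $K\in\CE$. The preimage of the root is a minimal element. If it is the root of $G^+$, then $G+K\pc G_1$ and we are done. Otherwise $K=H^++K'$, where $H^+,K'\in\CE$ and $H+G^++K'\pc G_1$. Put $\Phi(Y)=(H+Y)^+$. Then
$$G^++H^+\pc\Phi(G^+)\quad\mbox{and}\quad\Phi(G^+)+K'\pc G_1^+,$$
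so $\Phi(G^+)\in\CR$. By (\ref{E4}), $\Phi$ preserves $\leq_\CE$, and hence it maps $\CR$ into $\CR$.

We claim that $\Phi$ is injective on the isomorphism types from $\CR$. If $Y,Y'\in\CR$ are not isomorphic and $H+Y\cong H+Y'$, then $H$ has infinitely many components isomorphic to $Y$. So $\Phi(Y)\cong H^+$. This is impossible, since $\Phi(Y)$ is of variable type and $H^+\in\CE$ is not. As $\CR$ is finite, $\Phi$ is also surjective on these types. Thus $G\cong H+Y$ and $G_1\cong H+Y_1$ for some $Y,Y_1\in\CR$, and $G\leq_\CE G_1$ follows.

By Step 4 the trees $G$ with $G^+\in\CR$ lie in one $\CE$-class. By (\ref{E4}), every member $Y$ of that class satisfies $Y^+\in\CR$, so the class is finite. By Lemma \ref{L32} it is a $\sim$-class. Thus all members of $\CR$ have the same type, which contradicts (\ref{E3}).
\kdok

\section{Heavy paths. The alternative}\label{S4}
\begin{te}\label{T41}
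For each of the four kinds of morphisms and each tree $T$, the cardinal $\sib(T)$ is either $1$ or infinite.
\end{te}
Assume that the theorem fails. Let $n$ be the least integer greater than $1$ which is a value of $\sib$, and let $\CC$ be a $\sim$-class with exactly $n$ isomorphism types. A path $P$ in a tree $S\in\CC$ will be called {\it heavy} iff $\sib(S_P)>1$. Then $\sib(S_P)=n$, by Fact \ref{F23} and the minimality of $n$. The following proposition describes the members of $\CC$.

\begin{prop}\label{P42}
There is a limit ordinal $\d$ such that the following holds.

(a) The heavy paths of each $S\in\CC$ are the proper initial segments of a path $Z(S)$ of length $\d$. Consequently, $t\in Z(S)$ iff $\sib((t,\cdot))>1$, and the top $H(S):=S_{Z(S)}$ satisfies $\sib(H(S))=1$.

(b) The pairs $\la S\setminus H(S),Z(S)\ra$, for $S\in\CC$, are isomorphic.

(c) If $S\in\CC$ and $W=S[Z(S)/X]\in\CC$, then $H(W)=X$.

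(d) If $S,S'\in\CC$ and $S\sqsubseteq S'$, then $Z(S)$ is a cofinal subset of $Z(S')$ and, hence, $H(S)\subset H(S')$.
\end{prop}
\dok
(a) The empty path is heavy and, by Fact \ref{F23}, initial segments of heavy paths are heavy.

Suppose that $S\in\CC$ has different heavy paths $P$ and $Q$ of the same length $\a$. The trees $S^Y$, for $Y\sim S_P$, from the proof of Fact \ref{F23} represent all $n$ isomorphism types in $\CC$. If $S_Q\sim S_P$, we replace the top above $Q$ in $S^Y$ by an equivalent tree $Y'\not\cong Y$. The result is in $\CC$ and has two non-isomorphic tops equivalent to $S_P$ above paths of length $\a$, so it is not isomorphic to any of those trees. If $S_Q\not\sim S_P$, we perform the replacements for $S_P$ and for $S_Q$ independently and obtain $n^2$ isomorphism types. Both cases are impossible, so there is at most one heavy path of each length.

Let $P$ be heavy in $S$ and $Y\sim S_P$. Then $P$ is the unique heavy path of its length in $S[P/Y]\in\CC$. So non-isomorphic trees $Y$ give non-isomorphic trees $S[P/Y]$. Since there are $n$ choices,
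\begin{equation}\label{E5}
\mbox{each member of $\CC$ is isomorphic to $S[P/Y]$, for some $Y\sim S_P$.}
\end{equation}
It follows that the lengths of heavy paths form the same ordinal $\d>0$ in all members of $\CC$.

By Proposition \ref{P33}, all trees equivalent to $S_P$ have the same multiplicities. They are not all isomorphic, so the type of some component $[t,\cdot)$ of $S_P$ contains non-isomorphic trees. By Fact \ref{F21}(c) the path $P\cup\{t\}$ is heavy. Thus $\d$ is a limit ordinal, and we let $Z(S)$ be the union of the heavy paths. It has length $\d$, so it is not heavy.

(b) Let $z_\a$, $\a<\d$, be the increasing enumeration of $Z(S)$ and let $R_\a=S_{(\cdot,z_\a)}\setminus[z_\a,\cdot)$. The tree $S\setminus H(S)$ consists of the chain $Z(S)$ and of the trees $R_\a$ placed above the paths $(\cdot,z_\a)$. By (\ref{E5}) for $P=(\cdot,z_\a]$, the isomorphism type of $R_\a$ does not depend on $S\in\CC$.

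(c) The elements of $W$ outside $Z(S)\cup X$ have the same cones as in $S$, so they are not in $Z(W)$. The elements of $X$ have height at least $\d$, so they are not in $Z(W)$ either. Thus $Z(W)$ is an initial segment of $Z(S)$ of length $\d$, that is, $Z(W)=Z(S)$.

(d) Let $z\in Z(S)$ and let $W$ be given by Fact \ref{F22} for $U=[z,\cdot)_{S'}$. Then $W\in\CC$. The cone of $z$ in $W$ is its cone in $S$, so $z\in Z(W)$. Suppose that $z$ is incomparable in $S'$ with some $z'\in Z(S')$. Then the cone of $z'$ is unchanged in $W$, so $z$ and $z'$ are incomparable elements of the chain $Z(W)$, which is absurd. If $z$ were above all of $Z(S')$ in $S'$, then its height in $W$ would be at least $\d$, which is also impossible. So $z\in Z(S')$. Finally, a subset of $Z(S')$ of order type $\d$ is cofinal.
\kdok

\noindent{\bf Proof of Theorem \ref{T41}.}
We show that $H(S)\sim H(S')$ for all $S,S'\in\CC$. By Proposition \ref{P42}(a) these tops are then isomorphic. By (b) all members of $\CC$ are isomorphic, which contradicts $n>1$. Passing to a copy of $S$, we may assume that $S\sqsubseteq S'$.

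For monomorphisms and embeddings, Proposition \ref{P42}(d) gives $H(S)\sqsubseteq H(S')$. For initial embeddings it gives $Z(S)=Z(S')$ and $H(S)=S\cap H(S')$, so $H(S)\sqsubseteq H(S')$ again. In these three cases we are done by symmetry.

Now consider condensations. By Proposition \ref{P42}(b), the isomorphism type of the tree $B[X]:=S[Z(S)/X]$ does not depend on $S\in\CC$. Let
$$\CE=\{K: B[X]\pc B[X+K],\mbox{ for each tree }X\}.$$
This is a supply, and $X\leq_\CE Y$ implies $B[X]\pc B[Y]$.

Let $K=H(S')\setminus H(S)$, with the order inherited from $S$. Since $Z(S)\subset Z(S')$, the set $K$ is disjoint from $Z(S)\cup H(S)$. So its elements are incomparable in $S$ with those of $H(S)$, and the identity witnesses that $H(S)+K\pc H(S')$.

We check that $K\in\CE$. Let $X$ be a tree disjoint from $S$. The trees $S[Z(S)/X]$ and $S'[Z(S')/X+K]$ have the same domain. Let $u<v$ in the first one.
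\begin{itemize}\setlength{\itemsep}{0pt}
\item If $v\in X$, then $u\in X$ or $u\in Z(S)\subset Z(S')$.
\item If $v\in K$, then $u\not\in H(S)$ and $u<_{S'}v$, so $u\in K$ or $u\in Z(S')$.
\item Otherwise $u<_{S'}v$ and $u,v\not\in H(S')$.
\end{itemize}
In each case $u<v$ in the second tree. So $K\in\CE$ and $H(S)\leq_\CE H(S')$.

By symmetry, all trees $H(S)$, $S\in\CC$, lie in one $\CE$-class. If $X$ is in that class, then $B[X]\in\CC$ and, by Proposition \ref{P42}(c), $X=H(B[X])$. So the class is finite and, by Lemma \ref{L32}, it is a $\sim$-class.
\kdok

From now on the morphisms are the condensations.

\begin{ex}\label{EX43}\rm
{\it Every infinite cardinal is a value of $\sib$.} Let $\Lambda_k$ be the tree consisting of a root and $k$ leaves above it, so that $\Lambda_0$ is a point. Let $\k=\aleph_\g$ and $T=\k\Lambda_0+\k\Lambda_2$. If $Y\sim T$, then the components of $Y$ are copies of $\Lambda_0$, $\Lambda_1$ and $\Lambda_2$. There are $\k$ copies of $\Lambda_0$ because $Y\pc T$, and $\k$ copies of $\Lambda_2$ because $T\pc Y$. Conversely, $T+\l\Lambda_1\sim T$ for each cardinal $\l\leq\k$, since $2\Lambda_0\pc\Lambda_1$ and $\Lambda_0+\Lambda_1\pc\Lambda_2$. Thus $\sib(T)=\aleph_0+|\g|$.

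The countable trees $\o\Lambda_0+\sum_{k\in I}\Lambda_k$, for infinite $I\subset\N$, are pairwise non-isomorphic. They are bijectively related: map the non-trivial components to distinct components of at least the same size, and cover the rest with isolated points. So the value $2^{\aleph_0}$ occurs for countable trees.
\end{ex}

\section{Countable trees}\label{S5}
\begin{te}\label{T51}
If $T$ is a countable tree, then the number of isomorphism types of trees bijectively related to $T$ is $1$, $\aleph_0$ or $2^{\aleph_0}$. All three values occur.
\end{te}
Finite trees are reversible, and Example \ref{EX43} gives the other two values. By Theorem \ref{T41} it remains to prove that $\sib(T)<2^{\aleph_0}$ implies $\sib(T)\leq\aleph_0$. So let $\sib(T)<2^{\aleph_0}$. A tree bijectively related to $T^+$ is rooted, so $\sib(T^+)=\sib(T)$. Thus we may assume that $T$ is rooted and infinite. All trees $S\sim T$ have the same height $\eta<\o_1$. Call a cone {\it old} iff it is isomorphic to a cone of $T$, and {\it new} otherwise.

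\begin{lem}\label{L52}
If $S\sim T$, then on each level of $S$ there are only finitely many new cones, up to isomorphism.
\end{lem}
\dok
Let $T\sqsubseteq S$ and suppose that $s_k$, $k\in\o$, are elements of height $\a$ with pairwise non-isomorphic new cones. For $I\subset\o$, apply Fact \ref{F22} to the union of the cones of all elements of height $\a$ other than $s_k$, $k\in I$. We obtain a tree $S_I\sim T$. Its new cones on level $\a$ are exactly the cones of $s_k$, $k\in I$. So the trees $S_I$ are pairwise non-isomorphic, a contradiction.
\kdok

We combine this lemma with a version of Morley's analysis \cite{Mor} and with the minimal counterexample technique of Harnik and Makkai \cite{HM}. We use three standard facts from \cite{Kech}. An uncountable analytic set has size $2^{\aleph_0}$. The isomorphism class of a countable structure is Borel. A Borel subset of a Polish space has a finer Polish topology with the same Borel sets.

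The trees $S\sim T$ with domain $\o$ form an analytic set, since well-foundedness follows from $S\pc T$. Let $x\mapsto S_x$ be a continuous map from a Polish space $\mathcal N$ onto this set. Suppose that a Borel map sends the pairs $\la x,\bar t\,\ra$ from a Borel subset of ${\mathcal N}\times\o^k$ to a standard Borel space, and that the set of values taken at $x$ depends only on the isomorphism type of $S_x$. Its range is analytic and of size at most $\aleph_0\cdot\sib(T)<2^{\aleph_0}$. Hence
\begin{equation}\label{E6}
\mbox{the range of every such map is countable.}
\end{equation}

For $\b<\o_1$ we define the {\it colour} $c_\b(t)$ of $t\in S_x$. It will be a Borel function of $\la x,t\ra$ with a countable range $C_\b$, and it will depend only on the height of $t$ and on the isomorphism type of its cone.

The colour $c_0(t)$ records the height of $t$ and whether its cone is old; if so, it also records the isomorphism type of the cone. For a limit $\l$, let $c_\l(t)=\la c_\b(t):\b<\l\ra$. Given $c_\b$, let $d_\b(v)$ consist of $c_\b(v)$ and of the function $C_\b\to\o+1$ which counts the elements of each colour in the node of $v$. For $t<u$ put
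$$w_\b(t,u)=\la d_\b(v):t<v\leq u\ra,\qquad c_{\b+1}(t)=\la c_\b(t),\{w_\b(t,u):u>t\}\ra.$$
The words $w_\b(t,u)$ are sequences of length at most $\eta$, so they lie in a standard Borel space, and they are Borel functions of $\la x,t,u\ra$. By (\ref{E6}) only countably many words occur. So $c_{\b+1}$ is a Borel map into a standard Borel space, and its range is countable by (\ref{E6}) again. The same applies to $c_\l$.

Each colouring refines the earlier ones. Let $c_\b(S)$ be the colour of the root of $S$. Note that $c_{\b+1}(S)$ determines the set of $c_\b$-colours occurring in $S$. We call $S$ {\it $\b$-stable} iff $c_\b$ and $c_{\b+1}$ induce the same partition of $S$.

\begin{cla}\label{C53}
If $S$ and $S'$ are $\b$-stable and $c_{\b+2}(S)=c_{\b+2}(S')$, then $S\cong S'$. So for each $\b$ there are only countably many $\b$-stable isomorphism types.
\end{cla}
\dok
The same $c_{\b+1}$-colours occur in $S$ and in $S'$. By stability, if $s\in S$ and $s'\in S'$ have the same $c_\b$-colour, then they have the same $c_{\b+1}$-colour. Consider the $d_\b$-preserving isomorphisms $p$ from a non-empty finite union of paths $(\cdot,t_i]$ in $S$ onto such a union in $S'$. The map sending the root to the root is one of them. We show that $p$ can be extended to any $t\in S\setminus\dom p$. By symmetry, the back and forth argument then gives $S\cong S'$.

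Let $u=\min((\cdot,t]\setminus\dom p)$. First we find $u'\not\in\ran p$ such that $(\cdot,u')=p[(\cdot,u)]$ and $d_\b(u')=d_\b(u)$.

Suppose that the node of $u$ contains some $v\in\dom p$. The nodes of $v$ and $p(v)$ have the same number of elements of each colour. The map $p$ matches their finite intersections with $\dom p$ and $\ran p$, preserving colours. So there is a suitable $u'$ in the node of $p(v)$.

Otherwise, since $(\cdot,u)$ is contained in one of the paths $(\cdot,t_i]$, it equals that path. As $c_{\b+1}(t_i)=c_{\b+1}(p(t_i))$, some immediate successor $u'$ of $p(t_i)$ satisfies $d_\b(u')=d_\b(u)$. Its node is disjoint from $\ran p$.

Now $c_{\b+1}(u)=c_{\b+1}(u')$. So there is $t'\geq u'$ such that $d_\b$ takes the same sequence of values on $[u,t]$ and on $[u',t']$. We extend $p$ by the isomorphism between these intervals.
\kdok

Call a Borel set $B\subset\mathcal N$ {\it small} iff the trees $S_x$, $x\in B$, have countably many isomorphism types, and {\it large} otherwise. A countable union of small sets is small.

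\begin{cla}\label{C54}
If $\mathcal N$ is large, then there is a large set $B$ such that, for each $\b<\o_1$, the colour $c_\b(S_x)$ is constant on $B$ outside a small set.
\end{cla}
\dok
Suppose not. Since the sets $C_\b$ are countable, each large set then has two large subsets on which, for some $\b$, the colour $c_\b(S_x)$ takes two different constant values.

By recursion choose large sets $B_s$, $s\in{}^{<\o}2$, and complete separable metrics $\rho_s$ on $B_s$. The topology of $\rho_s$ is finer than the one inherited from $\mathcal N$ and has the same Borel sets. The sets $B_{s0},B_{s1}\subset B_s$ are separated by a colour as above, and they have diameter at most $2^{-|s|}$ in each metric $\rho_r$, $r\subset s$. The last condition can be met because a large set is covered by countably many Borel sets of such diameters, and one of them is large.

Let $y\in{}^\o2$ and pick $x_k\in B_{y\upharpoonright k}$. For each finite $r\subset y$, a tail of this sequence is $\rho_r$-Cauchy. So the sequence converges in $\mathcal N$ to a point of $\bigcap_kB_{y\upharpoonright k}$. Different $y$'s give non-isomorphic trees, which contradicts $\sib(T)<2^{\aleph_0}$.
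\kdok

\noindent{\bf Proof of Theorem \ref{T51}.}
Suppose that $\mathcal N$ is large and take $B$ from Claim \ref{C54}. Let $\a<\eta$ and $\b<\o_1$. Consider the number of $c_\b$-colours of those elements of $S_x$ which have height $\a$ and a new cone. It is finite by Lemma \ref{L52}, and it is determined by $c_{\b+1}(S_x)$. So it has a constant value $n_{\a,\b}\in\o$ on $B$ outside a small set.

For fixed $\a$ the sequence $\la n_{\a,\b}:\b<\o_1\ra$ is non-decreasing and, hence, eventually constant. Since $\eta$ is countable, there is $\b$ such that $n_{\a,\b}=n_{\a,\b+1}$ for all $\a<\eta$. Thus, for $x\in B$ outside a small set, $c_\b$ and $c_{\b+1}$ induce the same partition of the elements with new cones. On the elements with old cones they always do. So these trees $S_x$ are $\b$-stable and, by Claim \ref{C53}, $B$ is small. This contradiction shows that $\sib(T)\leq\aleph_0$.
\kdok

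\section{Weakly reversible trees}\label{S6}
A binary structure bijectively related to a tree need not be a tree, or even a poset, and weak reversibility refers to all such structures. Here we show that the alternative holds in these larger classes too.

We use the following observation (cf.\ \cite{KuMo}). For a self-condensation $f$ of $T$ and $k\in\o$, let $u<_kv$ iff $f^k(u)<f^k(v)$. The orders $<_k$ increase with $k$ and are isomorphic to $<$. So $\la T,Q\ra$ is bijectively related to $T$ whenever ${<}\subset Q\subset{<_k}$. Conversely, each structure bijectively related to $T$ is isomorphic to some $\la T,R\ra$, where ${<}\subset R\subset{<_1}$ for a suitable $f$.

\begin{te}\label{T61}
If $T$ is a tree, then the number of isomorphism types of posets bijectively related to $T$ is one or infinite, and so is the number of isomorphism types of binary structures bijectively related to $T$. In particular, if the latter number is finite, then $T$ is weakly reversible.
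\end{te}
\dok
Let ${<}\subset R\subset{<_1}$, where $R$ is not a tree order. By Theorem \ref{T41} it suffices to find infinitely many non-isomorphic structures bijectively related to $T$, which are posets if $R$ is transitive. Since $R$ is well founded, there are different $x,y,z$ such that one of the following holds:

(I) $xRz$, $yRz$, and $x,y$ are $R$-incomparable (if $R$ is transitive);

(II) $xRy$, $yRz$ and $\neg\,xRz$ (if $R$ is not transitive).

\noindent
Write $t_k=f^{-k}(t)$. If $sRt$, then $s_k<_{k+1}t_k$, and if $\neg\,sRt$, then $s_k\not<t_k$. If $s$ and $t$ are periodic points of $f$ and $sRt$, then $s<t$.

The heights of $t_k$ do not increase with $k$, so they are eventually constant. Let $p$ be a common period of the periodic points among $x,y,z$. Taking a sufficiently sparse infinite set $I$ of large multiples of $p$, we have the following for $s,t\in\{x,y,z\}$ and $k,l\in I$. If $t$ is periodic, then $t_k=t$. If $t$ is not periodic, then the $t_k$ are different elements of one level. If $s\neq t$, then $s_k\neq t_l$.

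For non-empty finite $J\subset I$ we define a relation $Q_J$ between $<$ and $<_{\max J+1}$. In each case we exhibit an invariant of $\la T,Q_J\ra$ which is finite and tends to infinity with $|J|$.

{\it Case 1}: (I) holds and $z$ is periodic. Since $x$ and $y$ are incomparable, we may assume that $x\not<z$. Then $x$ is not periodic. Let
$$\textstyle Q_J={<}\cup\Big(\bigcup_{k\in J}(\cdot,x_k]\Big)\times[z,\cdot).$$
The two factors are disjoint, because $x_k<_{k+1}z$. The first is downwards closed and the second is upwards closed, so $Q_J$ is a partial order. Each set of predecessors is covered by $|J|+1$ chains, and the predecessors of $z$ include the antichain $\{x_k:k\in J\}$. So the largest antichain having an upper bound is of size $|J|$ or $|J|+1$.

{\it Case 2}: (I) holds and $z$ is not periodic. Neither $x_k$ nor $y_k$ is in $[z_k,\cdot)$, and each of them is in $[z_l,\cdot)$ for at most one $l\in I$. By Ramsey's theorem we can shrink $I$ so that $x_k,y_k\not\in[z_l,\cdot)$ for all $k,l\in I$. Then
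$$\textstyle Q_J={<}\cup\bigcup_{k\in J}\big((\cdot,x_k]\cup(\cdot,y_k]\big)\times[z_k,\cdot)$$
is a partial order in which $x_k$ and $y_k$ are incomparable. The elements whose predecessors do not form a chain are exactly those of $\bigcup_{k\in J}[z_k,\cdot)$. This set has exactly $|J|$ minimal elements.

{\it Case 3}: (II) holds. Let $Q_J={<}\cup\{\la x_k,y_k\ra,\la y_k,z_k\ra:k\in J\}$, and let $d$ be the least number of pairs whose deletion from $Q_J$ leaves a tree order. Then $d\leq2|J|$. We show that $d\geq|J|-1$. For $k\in J$ we have $\la x_k,z_k\ra\not\in Q_J$, so one of the pairs $\la x_k,y_k\ra$ and $\la y_k,z_k\ra$ must be deleted.

If $y$ is not periodic, all these pairs are different, and $d\geq|J|$. If $y$ is periodic and $x$ is not, then the $x_k$, $k\in J$, are $Q_J$-incomparable predecessors of $y$, so at most one pair $\la x_k,y\ra$ survives.

Finally, let $x$ and $y$ be periodic. Then $x<y$, and $z$ is not periodic, since otherwise $x<y<z$. The elements $f^{jp}(z)$, $j\in\N$, are different and lie above $y$. So deleting $\la x,y\ra$ would force infinitely many further deletions. Thus all $|J|$ pairs $\la y,z_k\ra$ are deleted.
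\kdok

For trees without leaves the gap is wider.
\begin{te}\label{T62}
A tree without leaves is either reversible or bijectively related to at least $2^{\aleph_0}$ non-isomorphic binary structures. In particular, it is reversible iff it is weakly reversible.
\end{te}
\dok
If $f$ is a self-condensation which is not an automorphism, then there are $a,b$ such that $a<_1b$ and $a\not<b$. Choose $a$ minimal for this $b$. Then $(\cdot,a)\subset(\cdot,b)$, and $a$ is incomparable with all elements of $[b,\cdot)$. Let $b_0=b$ and let $b_{k+1}$ be an immediate successor of $b_k$. For a co-infinite set $I\subset\o$ containing $0$ put
$$R_I={<}\cup\{\la a,b_k\ra:k\in I\}\subset{<_1}.$$
The elements $v$ for which there are $u,w$ with $uR_Iv$, $vR_Iw$ and $\neg\,uR_Iw$ are exactly the $b_k$, $k\in I$. The least of them is $b_0$. For $k\geq1$ there are exactly $k-1$ elements $v$ such that $b_0R_Iv$ and $vR_Ib_k$. So the isomorphism type of $\la T,R_I\ra$ determines $I$.
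\kdok

\section{Posets of height two}\label{S7}
The tree structure is essential for the alternative. The following is a counterpart of Fact \ref{F13} for condensations. As in \cite{ALTW}, we shift a pattern of decorations along a copy of $\Z$, but here a subgroup of a Houghton group keeps the number of types finite.

\begin{te}\label{T71}
For each $n\in\N$ there is a countable poset of height two which is bijectively related to exactly $n$ binary structures, up to isomorphism. All of them are posets of height two.
\end{te}
\dok
Let $G$ be the group of permutations of $\Z$ which agree, outside a finite set, with a translation by a multiple of $n$. It is transitive. It is generated by the translation by $n$ and the transpositions $(i\;\;i+1)$, $0\leq i<n$. Denote these generators by $g_1,\dots,g_r$, where $r=n+1$.

We define a poset $A$ of height two. Its minimal elements are the integers, elements $a_g$ and $b_{g,i}$ for $g\in G$ and $1\leq i\leq r$, and some {\it fillers}, each of which has exactly one successor. Its maximal elements are $p_{g,j}$, for $g\in G$ and $0\leq j\leq2r$, where
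\begin{itemize}\setlength{\itemsep}{0pt}
\item $p_{g,0}$ is above $a_g$ and the integer $g(0)$;
\item $p_{g,2i-1}$ is above $a_g$, $b_{g,i}$ and $2i-1$ fillers;
\item $p_{g,2i}$ is above $b_{g,i}$, $a_{gg_i}$ and $2i$ fillers.
\end{itemize}
So $p_{g,j}$ has $j+2$ predecessors and $b_{g,i}$ has two successors. The element $a_g$ has $2r+1$ successors, one with each of the numbers $2,\dots,2r+2$ of predecessors.

For $V\subset\Z$, let $P_V$ be obtained from $A$ by adding $\o$ isolated points and, for each $x\in V$, an element $u_x$ whose only predecessor is $x$. Left translation by $h\in G$ shows that $P_V\cong P_{h[V]}$.

Let $f:P_V\to P_W$ be a monomorphism. The element $f(a_g)$ has at least five successors, and one of them has more than two predecessors. So $f(a_g)=a_{g'}$ for some $g'\in G$. The map $f$ is a bijection between the successors of these two elements and does not decrease the number of predecessors, so it preserves that number. Thus $f(p_{g,0})=p_{g',0}$ and $f(p_{g,2i-1})=p_{g',2i-1}$. Since $b_{g,i}$ has two successors, $f(b_{g,i})=b_{g',i}$. Hence $f(p_{g,2i})=p_{g',2i}$ and $f(a_{gg_i})=a_{g'g_i}$.

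As the $g_i$ generate $G$, there is $h\in G$ such that $g'=hg$ for all $g$. Then $f(g(0))=hg(0)$, so $f$ agrees with $h$ on $\Z$. Also, $f$ maps the fillers of $p_{g,j}$ onto those of $p_{hg,j}$. Therefore $f\upharpoonright A$ is an automorphism of $A$. It follows that $f(u_x)=u_{h(x)}$ for $x\in V$, and so $h[V]\subset W$. In particular,
\begin{equation}\label{E7}
P_V\cong P_W\quad\mbox{iff}\quad W=h[V],\mbox{ for some }h\in G.
\end{equation}

Let $P=P_\o$, where $\o=\{0,1,\dots\}\subset\Z$. A structure bijectively related to $P$ is isomorphic to some $\la P,R\ra$, where $R$ is contained in the order of $P$ and contains the image of that order under a self-condensation. By the above, $R$ contains all pairs of $A$ and all pairs $\la x,u_x\ra$ with $x\in h[\o]$, for some $h\in G$. Here $h[\o]$ is a cofinite subset of $\o$. So the structure is isomorphic to $P_V$, for a cofinite set $V\subset\o$.

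Conversely, such a set $V$ contains the translate $V_0$ of $\o$ by a large multiple of $n$. Turning isolated points into the missing elements $u_x$ gives condensations $P\cong P_{V_0}\to P_V\to P$.

It remains to count the types. For sets $V$ which differ finitely from $\o$, let $\iota(V)=|\o\setminus V|-|V\setminus\o|$. The finitary permutations preserve $\iota$ and act transitively on the sets with a given value of $\iota$. The translation by $n$ increases $\iota$ by $n$. By (\ref{E7}), for cofinite $V,W\subset\o$ we have $P_V\cong P_W$ iff $|\o\setminus V|\equiv|\o\setminus W|\pmod n$. So there are exactly $n$ isomorphism types.
\kdok

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Abd1} D. Abdi, Siblings of direct sums of chains, arXiv:2209.03477.
\bibitem{Abd2} D. Abdi, A proof of the alternate Thomass\'e conjecture for countable $N$-free posets, arXiv:2209.03893.
\bibitem{ALTW} D. Abdi, C. Laflamme, A. Tateno, R. Woodrow, An example of Tateno disproving conjectures of Bonato--Tardif, Thomass\'e, and Tyomkyn, arXiv:2205.14679.
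\bibitem{BT} A. Bonato, C. Tardif, Mutually embeddable graphs and the tree alternative conjecture, J. Combin. Theory Ser. B 96 (2006) 874--880.
\bibitem{DH} P. H. Doyle, J. G. Hocking, Bijectively related spaces I. Manifolds, Pacific J. Math. 111 (1984) 23--33.
\bibitem{HM} V. Harnik, M. Makkai, A tree argument in infinitary model theory, Proc. Amer. Math. Soc. 67 (1977) 309--314.
\bibitem{Kech} A. S. Kechris, Classical Descriptive Set Theory, Springer, 1995.
\bibitem{Kuk} M. Kukie\l a, Reversible and bijectively related posets, Order 26 (2009) 119--124.
\bibitem{Kuk2} M. Kukie\l a, Characterization of hereditarily reversible posets, arXiv:1305.5085.
\bibitem{KuBfs} M. S. Kurili\'c, Back and forth systems of condensations, arXiv:1807.00338.
\bibitem{KuTr} M. S. Kurili\'c, Reversible and irreversible trees, arXiv:2306.16370.
\bibitem{KuMo} M. S. Kurili\'c, N. Mora\v ca, Condensational equivalence, equimorphism, elementary equivalence and similar similarities, Ann. Pure Appl. Logic 168 (2017) 1210--1223.
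\bibitem{LPW} C. Laflamme, M. Pouzet, R. Woodrow, Equimorphy: the case of chains, Arch. Math. Logic 56 (2017) 811--829.
\bibitem{Mor} M. Morley, The number of countable models, J. Symbolic Logic 35 (1970) 14--18.
\bibitem{Ty} M. Tyomkyn, A proof of the rooted tree alternative conjecture, Discrete Math. 309 (2009) 5963--5967.
\end{thebibliography}}
\end{document}
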